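\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\NN}{\mathscr N}
\newcommand{\TT}{\mathscr T}
\newcommand{\HH}{\mathrm H}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\pt}{[\mathrm{pt}]}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title[Del Pezzo manifolds and their surface sections]{Rational curves on del Pezzo manifolds and on their surface sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Zahariuc on rational curves on del Pezzo manifolds. The first describes their normal bundles, and we read it off from a single cohomology class on a surface section. The second expresses the curve counts of a del Pezzo threefold of degree $d$ through those of a surface section. We obtain it as the trace of an identity of bilinear forms which comes from B\'ezout's theorem. This explains the constant $d(9-d)$ in the formula, and the identity holds on every del Pezzo threefold.
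\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the results}
We work over $\CC$. A del Pezzo manifold is a smooth projective variety $X$ of dimension $n$ with an ample line bundle $\OO_X(1)$ such that $-K_X=\OO_X(n-1)$. The degree $d$ of $X$ and the degrees of curves on $X$ are measured by $\OO_X(1)$. If $n\geq3$ and $d\in\{2,3,4,5,8\}$, the classification of Fujita and Iskovskikh (see \cite{Fu90}) shows that $X$ has Picard rank one. For $d=2$ the polarization defines a double cover of $\PP^n$ branched along a smooth quartic, and in the other cases it is very ample. The case $d=8$ is $\PP^3$ polarized by quadrics.

By a \emph{surface section} we mean a smooth surface $j:S\hookrightarrow X$ cut out by $n-2$ sections of $\OO_X(1)$. It is a del Pezzo surface of degree $d$. We write $K$ for its canonical class and identify homology with cohomology by Poincar\'e duality. Our purpose is to reprove the two main theorems of \cite{Za18}.

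\begin{thm}[Zahariuc]\label{normal}
Let $X$ be a del Pezzo manifold of dimension $n\geq3$ and degree $d\in\{2,3,4,5,8\}$, let $e\geq1$, and let $S$ be a general surface section. For every unramified morphism $f:\PP^1\to S$ of degree $e$ with $f_*[\PP^1]\notin\QQ K$, the normal bundle of $f$ in $X$ is
\begin{equation}\label{balanced}
\NN_{f,X}\cong\OO(e-1)^{\oplus2}\oplus\OO(e)^{\oplus(n-3)}.
\end{equation}
\end{thm}

\noindent Here $S$ ranges over a dense Zariski open set depending on $e$, so a very general $S$ works in all degrees at once. The content of the theorem is that a sequence of normal bundles does not split. For complete intersection surfaces in projective space, this question was settled by Griffiths, Harris and Hulek \cite{GH83,HH83}, and a cohomological proof was given by Ellingsrud, Gruson, Peskine and Str{\o}mme \cite{EGPS85}. We combine the cohomological point of view with the monodromy idea of \cite[Lemma 3.1]{Za18}.

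\begin{thm}[Zahariuc]\label{count}
Let $X$ be a del Pezzo threefold of degree $d\in\{2,3,4,5\}$, let $S$ be a surface section, and let $\beta\in\HH_2(X,\ZZ)$ have degree $e\geq1$. Then
\begin{equation}\label{formula}
\left\langle\pt^e\right\rangle^X_{0,\beta}=\frac1{d(9-d)}\sum_{j_*\gamma=\beta}\left((K\cdot\gamma)^2-(K^2)(\gamma^2)\right)\left\langle\pt^{e-1}\right\rangle^S_{0,\gamma}.
\end{equation}
\end{thm}

\noindent The analogue for $\PP^3$ was proved by Brugall\'e and Georgieva \cite{BG16}, building on work of Koll\'ar \cite{Ko15}. Nguyen \cite{Ng26} extended it to the blowup of $\PP^3$ at a point and to $(\PP^1)^3$. All of these proofs, like the one in \cite{Za18}, place the $e$ points on the elliptic base curve of a pencil of surface sections and count the members of the pencil which carry a suitable divisor class. In \cite{Za18} that count uses Weyl group monodromy, an abelian variety of dimension $9-d$, and a case by case enumeration of lines. The last step produces the constant $d(9-d)$, and Zahariuc asks for an explanation of its value.

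We use none of these ingredients for Theorem \ref{count}. It follows by linear algebra from the next identity, which I have not found in the literature.

\begin{thm}\label{bilinear}
Let $X$ be any del Pezzo threefold, let $S$ be a surface section, and let $\beta\in\HH_2(X,\ZZ)$ have degree $e\geq1$. For all $a,b\in\HH_2(S,\QQ)$,
\begin{multline}\label{identity}
\left\langle\pt^{e-1},j_*a,j_*b\right\rangle^X_{0,\beta}\\
=(a\cdot b)\left\langle\pt^e\right\rangle^X_{0,\beta}+\sum_{j_*\gamma=\beta}(a\cdot\gamma)(b\cdot\gamma)\left\langle\pt^{e-1}\right\rangle^S_{0,\gamma}.
\end{multline}
\end{thm}

\noindent In Picard rank one the left side vanishes on $K^\perp=\ker j_*$, and \eqref{formula} is the trace of \eqref{identity} over this subspace. The factor $9-d$ is the dimension of $K^\perp$. The factor $d=K^2$ is the denominator of the orthogonal projection onto it.

\subsection{The approach by two curves on a surface}
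Fix $e-1$ general points and two curves $A,B$, all on $S$. Consider a rational curve of degree $e$ in $X$ which contains the points and meets both $A$ and $B$. Either it passes through a point of $A\cap B$, or it has $e+1$ points in common with $S$ and therefore lies in $S$. These two possibilities are the two terms on the right of \eqref{identity}. Section \ref{interpolation} checks that reducible curves and multiplicities do not change this count.

Specializing incidence conditions into a hyperplane is a classical method, developed for stable maps by Vakil \cite{Va00} and Gathmann \cite{Ga02}. B\'ezout's theorem is also what forces curves into surfaces in \cite{Ko15,Za18}. According to \cite{Za18}, Coray \cite{Co83} conjectured the formula for $\PP^3$ on the basis of another argument; I have not been able to compare it with the present one. Aguilar and Zahariuc \cite[Appendix A]{Ag26} use Theorem \ref{normal} to study the curves through $e$ general points of $S$. We will not need to know that these curves are finite in number, so our proofs of Theorems \ref{normal} and \ref{count} are independent of each other.

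\section{Preliminaries}

\subsection{Free curves and general points}\label{free}
Rational curves are understood to be integral. A morphism $f:\PP^1\to Y$ to a smooth projective variety is \emph{free} if $f^*\TT_Y$ is globally generated. At such a point, $\mathrm{Hom}(\PP^1,Y)$ is smooth of dimension $\dim Y-\deg f^*K_Y$. The non-free morphisms of bounded degree have their images in a proper closed subset of $Y$ \cite[II.3.10--3.11]{Ko96}.

\begin{lem}\label{points}
Let $p_1,\dots,p_{e-1}$ be general points on a del Pezzo surface $S$. A rational curve on $S$ of degree $k$ contains at most $k-1$ of them, and only finitely many rational curves on $S$ of degree $e$ contain them all.
\end{lem}

\begin{proof}
In degree $k\geq1$, finitely many rational curves have non-free normalization, and the others move in families of dimension $k-1$. Hence the $m$-tuples of points lying on a rational curve of degree $k$, together with the curve, form a space of dimension at most $k-1+m$. Its map to $S^m$ is not dominant if $m=k$, and has finite general fiber if $m=k-1$.
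\end{proof}

\subsection{Virtual classes}\label{virtual}
We use refined Gysin maps $i^!$ for regular embeddings $i$. They are functorial, they commute with flat pullback and proper pushforward, and they are unchanged if $i$ is replaced by a base change which is regular of the same codimension \cite[Theorems 6.2 and 6.5]{Fu98}, \cite{Vi89}. We also use two standard facts on stable maps to a smooth projective variety $Y$ \cite{Be97,BF97}.

(V1) The forgetful map $\Mbar_{0,m+1}(Y,\beta)\to\Mbar_{0,m}(Y,\beta)$ is the universal curve, and it pulls the virtual class back to the virtual class. In particular, inserting a divisor $D$ multiplies an invariant by $D\cdot\beta$.

(V2) Let $Z_1,\dots,Z_m\subset Y$ be smooth subvarieties whose codimensions add up to the virtual dimension. Then $\langle Z_1,\dots,Z_m\rangle^Y_{0,\beta}$ is the degree of the Gysin pullback of the virtual class to $\ev^{-1}(\prod Z_i)$. An isolated point of $\ev^{-1}(\prod Z_i)$ without automorphisms contributes its length.

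To see the last assertion, note that at such a point the moduli space has at most, and hence exactly, its virtual dimension. It is therefore a local complete intersection there, its virtual class is its fundamental class, and \cite[Proposition 7.1]{Fu98} applies.

\subsection{Vanishing cycles}
The following theorem of Lefschetz is needed only for Theorem \ref{normal}.

\begin{lem}\label{lefschetz}
Let $X$ be a del Pezzo threefold of degree $d\in\{2,3,4,5,8\}$. The monodromy of the family of surface sections acts irreducibly on $K^\perp\subset\HH^2(S,\QQ)$.
\end{lem}

\begin{proof}
Since $X$ has Picard rank one, $K^\perp$ is the vanishing cohomology $\ker j_*$. For a very ample polarization, the statement is \cite[Theorem 3.27]{Vo03}. We recall the argument in order to include $d=2$. The vanishing cycles of a Lefschetz pencil span $\ker j_*$, and they are conjugate up to sign when the discriminant is irreducible \cite[Lemma 2.26 and Proposition 3.23]{Vo03}. The intersection form on $K^\perp$ is definite, so a nonzero invariant subspace pairs nontrivially with some vanishing cycle. By the Picard--Lefschetz formula it contains that cycle, and hence all of them.

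For $d=2$, let $Q\subset\PP^3$ be the branch quartic. The preimage of a plane $P$ is singular exactly over the singular points of $P\cap Q$, and has an ordinary double point over each node. Thus a general pencil is Lefschetz and the discriminant is the irreducible variety $Q^\vee$, as the argument requires.
\end{proof}

\section{Homology classes and the normal sequence}

Let $X$ be a del Pezzo threefold and fix an isomorphism $K_X\cong\OO_X(-2)$. An equation $s$ of a surface section $S$ gives an exact sequence
\begin{equation}\label{tangent}
0\longrightarrow\TT_S\longrightarrow\TT_X|_S\xrightarrow{\ ds\ }\OO_S(1)\longrightarrow0
\end{equation}
and an isomorphism $\OO_S(-1)\cong\Omega^2_S$. Contraction $v\otimes\omega\mapsto\iota_v\omega$ identifies $\TT_S\otimes\Omega_S^2$ with $\Omega^1_S$. The extension class of \eqref{tangent} is therefore an element
$$\kappa_s\in\HH^1(S,\TT_S(-1))=\HH^1(S,\Omega^1_S)=\HH^2(S,\CC).$$

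\begin{lem}\label{kappa}
We have $\kappa_s\cdot K=0$. If $f:\PP^1\to S$ is unramified of class $\gamma$, then
\begin{equation}\label{normalseq}
0\longrightarrow\NN_{f,S}\longrightarrow\NN_{f,X}\longrightarrow f^*\OO_S(1)\longrightarrow0
\end{equation}
splits if and only if $\kappa_s\cdot\gamma=0$.
\end{lem}

\begin{proof}
The dual of \eqref{tangent} has a connecting map $\HH^1(\Omega^1_S)\to\HH^2(\Omega^2_S)$. Up to sign, this is the cup product with $\kappa_s$, because $\alpha\wedge\iota_v\omega=\alpha(v)\omega$ for a $1$-form $\alpha$. It kills the classes restricted from $\HH^1(X,\Omega^1_X)$, and $K$ is one of these.

The sequence \eqref{normalseq} is obtained by pulling back \eqref{tangent} and pushing out along $f^*\TT_S\to\NN_{f,S}$. Now the composition
$$f^*(\TT_S\otimes\Omega_S^2)\cong f^*\Omega^1_S\longrightarrow\Omega^1_{\PP^1}$$
is surjective with kernel $\TT_{\PP^1}\otimes f^*\Omega^2_S$. It thus identifies $\NN_{f,S}\otimes f^*\Omega_S^2$ with $\Omega^1_{\PP^1}$, and the class of \eqref{normalseq} with $f^*\kappa_s\in\HH^1(\Omega^1_{\PP^1})=\HH^2(\PP^1,\CC)$. This class vanishes exactly when $\kappa_s\cdot\gamma=0$.
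\end{proof}

\begin{prop}\label{generic}
Assume $d\in\{2,3,4,5,8\}$. For all $s\in\HH^0(\OO_X(1))$ outside a set of measure zero, the only rational classes orthogonal to $\kappa_s$ are the multiples of $K$.
\end{prop}

\begin{proof}
We first show that $\kappa_s\neq0$ for general $s$, by finding one curve for which \eqref{normalseq} does not split. If $d=8$, take a line on the quadric $S$. Its normal bundle in $\PP^3$ is $\OO(1)^{\oplus2}$, which is not $\OO\oplus\OO(2)$. If $d\leq5$, take a $(-1)$-curve $\ell\subset S$. The non-free curves of degree one on $X$ lie in finitely many irreducible surfaces $Y_i$, which are ample since $X$ has Picard rank one. For general $S$, each $Y_i\cap S$ is irreducible by Bertini's theorem \cite[Theorem 3.3.1]{La04}. It supports an ample divisor on $S$, so it is not $\ell$. Hence $\ell$ is free in $X$, and $\NN_{\ell,S}=\OO(-1)$ cannot be a summand of $\NN_{\ell,X}$.

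Let $U\subset\HH^0(\OO_X(1))$ be the open set of equations of surface sections. On its universal cover $\widetilde U$, identify all the groups $\HH^2(S,\QQ)$ with one vector space $H$. The sequence \eqref{tangent} exists in the family over $U$, so the classes $\kappa_s$ define a holomorphic, $\pi_1(U)$-equivariant map $\kappa:\widetilde U\to H\otimes\CC$. The subspace
$$\Lambda=\{\gamma\in H:\ \kappa\cdot\gamma\text{ vanishes identically on }\widetilde U\}$$
is monodromy invariant and contains $K$. We have just seen that $\Lambda\neq H$, so Lemma \ref{lefschetz} gives $\Lambda=\QQ K$. For each of the countably many $\gamma\in H\setminus\QQ K$, the zero locus of $\kappa\cdot\gamma$ is then a proper analytic subset of $\widetilde U$, and its image in $U$ has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Now let $X$ have dimension $n\geq3$, and let $S$ be cut out by $s_1,\dots,s_{n-2}$. Since $\deg\NN_{f,S}=e-2$, the normal sequence of $f$ reads
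$$0\longrightarrow\OO(e-2)\longrightarrow\NN_{f,X}\longrightarrow\OO(e)^{\oplus(n-2)}\longrightarrow0.$$
Its class lies in $\HH^1(\OO(-2))^{\oplus(n-2)}=\CC^{n-2}$. If the class is nonzero, a change of basis makes it $(1,0,\dots,0)$. The nonsplit extension of $\OO(e)$ by $\OO(e-2)$ is $\OO(e-1)^{\oplus2}$, so \eqref{balanced} follows in that case.

General $s_1,\dots,s_{n-3}$ cut out a del Pezzo threefold $X'$ of degree $d$. Every section of $\OO_{X'}(1)$ extends to $X$, since $\HH^1(\OO)=0$ on a Fano manifold. The last coordinate of the class above is the class of \eqref{normalseq} for $S\subset X'$. By Lemma \ref{kappa} and Proposition \ref{generic}, for almost every $s_{n-2}$ this coordinate is nonzero for all $f$ as in the theorem.

Finally, the tuples $(s_1,\dots,s_{n-2})$ for which some such $f$ of degree $e$ violates \eqref{balanced} form a constructible set, by Chevalley's theorem. This set has measure zero by Fubini's theorem, so it is not Zariski dense.
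\end{proof}

\section{Interpolating points and curves on a surface section}\label{interpolation}

Let $X$, $S$, $\beta$ and $e$ be as in Theorem \ref{bilinear}. Both sides of \eqref{identity} are bilinear and very ample classes span $\HH_2(S,\QQ)$, so we may assume that $a$ and $b$ are very ample.

Choose distinct points $p_1,\dots,p_{e-1}\in S$ as in Lemma \ref{points}. Let $R\subset S$ be the union of the finitely many rational curves of degree $e$ on $S$ through all of them. Then choose general curves $A,B\subset S$ of classes $a,b$. They are smooth, avoid the $p_i$, meet $R$ in finite sets, and meet each other transversally in $S$ at points outside $R$.

\begin{lem}\label{dichotomy}
Let $(C,f,x_1,\dots,x_e)$ be a genus zero stable map to $X$ of class $\beta$, with $f(x_i)=p_i$ for $i<e$ and $f(x_e)\in A$. Then one of the following holds:
\begin{enumerate}
\item[(I)] $f^{-1}(S)=x_1+\dots+x_e$ as subschemes of $C$;
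\item[(II)] $C\cong\PP^1$, and $f$ is the normalization of a component of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
The points $f(x_i)$ are distinct, so a maximal connected subcurve contracted by $f$ carries at most one marked point. By stability, it is attached to the rest of $C$ in at least two points.

Suppose that no component of $f(C)$ lies in $S$. On the disjoint union of the noncontracted components of $C$, the pullback of $S$ is an effective divisor of degree $e$ with a point over each $f(x_i)$. So it consists of exactly one reduced point over each $f(x_i)$. By the first paragraph, no subcurve is contracted to a point of $S$, and (I) follows.

Suppose instead that a component $D$ of $f(C)$ lies in $S$. A component of $f(C)$ of degree $k$ contains at most $k$ of the $p_i$ if it is not in $S$, by B\'ezout's theorem. It contains at most $k-1$ of them if it is in $S$, by Lemma \ref{points}. The degrees add up to at most $e$ and all $e-1$ points occur, so each of these bounds is attained and no $p_i$ is counted twice. Moreover, $D$ is the only component in $S$. Thus any other component meets $S$ only in points $p_i$ which are not on $D$. Since $f(C)$ is connected, $f(C)=D$ and $\deg D=e$, so $D\subset R$. Only one component of $C$ is noncontracted, and it maps birationally onto $D$. As $C$ has genus zero, a connected contracted subcurve cannot be attached to it twice. This gives (II).
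\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
Let
$$T=\ev^{-1}(p_1\times\dots\times p_{e-1}\times A)\subset\Mbar_{0,e}(X,\beta),$$
and let $[T]^\vir$ be the Gysin pullback of the virtual class, a class of dimension $3e-3(e-1)-2=1$. Let $\pi:\mathcal C\to T$ be the universal curve, with sections $x_1,\dots,x_e$ and universal map $F:\mathcal C\to X$. Write $i:B\hookrightarrow S$ for the inclusion. By (V1) and (V2), the left side of \eqref{identity} is the degree of the class
$$i^!j^!\pi^*[T]^\vir$$
on
$$W=F^{-1}(B)=\ev^{-1}(p_1\times\dots\times p_{e-1}\times A\times B)\subset\Mbar_{0,e+1}(X,\beta).$$
Since $A\cap R$ is finite, $T$ has finitely many points of type (II). Let $T^\circ$ be their open complement, and let $W_{\mathrm I}$ be the part of $W$ over $T^\circ$.

\smallskip
\emph{Curves through $A\cap B$.} The equation of $S$ pulls back to a section of $F^*\OO_X(1)$ which vanishes along $x_1,\dots,x_e$, and so defines a section of $F^*\OO_X(1)(-\sum x_k)$. By (I), the latter has no zeros over $T^\circ$. Hence, over $T^\circ$, the preimage $F^{-1}(S)$ is the disjoint union of the $e$ sections, scheme-theoretically, and
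\begin{equation}\label{sections}
j^!\pi^*[T^\circ]^\vir=\sum_{k=1}^e(x_k)_*[T^\circ]^\vir.
\end{equation}
As $B$ avoids the points $p_k$, only the last section meets $W$. The closed substack $\ev_e^{-1}(A\cap B)$ of $T$ lies in $T^\circ$, because $A\cap B\cap R=\varnothing$, and $W_{\mathrm I}$ is its image under $x_e$. So $W_{\mathrm I}$ is closed as well as open in $W$.

Apply $i^!$ to \eqref{sections}. Since $B$ is transverse to $A$, the result is the sum over $q\in A\cap B$ of the Gysin pullbacks of $[T]^\vir$ along $\{q\}\hookrightarrow A$. By functoriality, each summand is the Gysin pullback of $[\Mbar_{0,e}(X,\beta)]^\vir$ along the inclusion of the point $(p_1,\dots,p_{e-1},q)$ in $X^e$. Therefore $W_{\mathrm I}$ contributes
$$(a\cdot b)\left\langle\pt^e\right\rangle^X_{0,\beta}.$$

\smallskip
\emph{Curves inside $S$.} Let $W_{\mathrm{II}}$ be the open and closed complement of $W_{\mathrm I}$ in $W$. A point of $W_{\mathrm{II}}$ is a map of type (II) together with a point $x_{e+1}\in f^{-1}(B)$. This point differs from $x_1,\dots,x_e$, because $B$ avoids the $p_k$ and $A\cap R$. There are finitely many such stable maps, all with source $\PP^1$ and without automorphisms. So $W_{\mathrm{II}}$ is a finite scheme, and by (V2) it contributes its length.

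On the universal curve $\PP^1\times W_{\mathrm{II}}$, the equation of $S$ gives a section of a line bundle of relative degree $e$ which vanishes along $e+1$ disjoint sections. It is therefore zero, whether or not $W_{\mathrm{II}}$ is reduced, and the universal map factors through $S$. No point of $W_{\mathrm I}$ is a map into $S$. Consequently $W_{\mathrm{II}}$ coincides, as a scheme, with
$$\ev^{-1}(p_1\times\dots\times p_{e-1}\times A\times B)\subset\bigsqcup_{j_*\gamma=\beta}\Mbar_{0,e+1}(S,\gamma).$$
These moduli spaces have virtual dimension $2e$, which is also the total codimension of the conditions in $S$. By (V2) and (V1), now applied to $S$,
\begin{align*}
\operatorname{length}W_{\mathrm{II}}&=\sum_{j_*\gamma=\beta}\left\langle\pt^{e-1},a,b\right\rangle^S_{0,\gamma}\\
&=\sum_{j_*\gamma=\beta}(a\cdot\gamma)(b\cdot\gamma)\left\langle\pt^{e-1}\right\rangle^S_{0,\gamma}.
\end{align*}
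Adding the two contributions gives \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
The subspace $K^\perp\subset\HH_2(S,\QQ)$ is negative definite of dimension $9-d$. Let $a_1,\dots,a_{9-d}$ be an orthogonal basis. Each $j_*a_k$ has degree zero, and hence vanishes because $\HH_2(X,\QQ)\cong\QQ$. Taking $a=b=a_k$ in \eqref{identity} gives
\begin{equation}\label{onevector}
\left\langle\pt^e\right\rangle^X_{0,\beta}=-\sum_{j_*\gamma=\beta}\frac{(a_k\cdot\gamma)^2}{a_k^2}\left\langle\pt^{e-1}\right\rangle^S_{0,\gamma}.
\end{equation}
Expanding $\gamma^2$ in the orthogonal basis $K,a_1,\dots,a_{9-d}$ shows that
$$-\sum_{k=1}^{9-d}\frac{(a_k\cdot\gamma)^2}{a_k^2}=\frac{(K\cdot\gamma)^2}{K^2}-\gamma^2=\frac{(K\cdot\gamma)^2-(K^2)(\gamma^2)}{d}.$$
The average of the $9-d$ equations \eqref{onevector} is therefore \eqref{formula}.
\end{proof}

\begin{rmk}
The hypothesis on $d$ served only to ensure Picard rank one, so \eqref{formula} also holds for $d=1$ and $d=8$. On any del Pezzo threefold, \eqref{onevector} holds with $a_k$ replaced by any nonzero $\delta\in\ker j_*$. When $\delta^2=-2$, it reads
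$$\left\langle\pt^e\right\rangle^X_{0,\beta}=\frac12\sum_{j_*\gamma=\beta}(\delta\cdot\gamma)^2\left\langle\pt^{e-1}\right\rangle^S_{0,\gamma},$$
which contains \cite[Theorem 2]{BG16} and \cite[Theorem 1.1]{Ng26}. For example, on a cubic surface twelve of the $27$ lines have $\delta\cdot\gamma=\pm1$ and the others are orthogonal to $\delta$. We recover the six lines through a general point of a cubic threefold.
\end{rmk}

\end{document}
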